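\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\m}[1]{\mathbf{#1}}

\begin{document}

\title{Exact Worst-Case Rate Gaps in Physical-Layer Multicasting:
Full-Rate Linear Space-Time Codes and Finite Beamforming Schedules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a multi-antenna base station that sends one message to many single-antenna users.
Wu, Ma and So showed that stochastic beamforming (SBF) comes within $0.833$ bits/s/Hz of the multicast capacity, and within $0.39$ bits/s/Hz when combined with the Alamouti code.
This paper sharpens these guarantees to exact results in two directions.
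First, we determine the smallest worst-case rate gap attainable by \emph{any} full-rate linear space-time code, with arbitrary delay, randomization, channel knowledge and joint decoding.
When the optimal transmit covariance has rank at most $r$, where $r\ge2$, this gap is exactly $\sum_{j=2}^{r-1}1/j-\log(r/2)$ nats.
It is strictly below the bound of Wu, Ma and So for every $r$, and it is attained by an SBF Alamouti scheme.
In particular, no full-rate linear code improves the constant $0.39$.
The key tool is a sharp log-determinant inequality for Gaussian matrices with correlated entries.
Second, we remove the assumption that the beamformer is redrawn indefinitely.
For $M$ users and a schedule of $K$ beamformers, we bound the worst-case gap by an explicit function of $(\log M)/K$, and we prove that this function is asymptotically exact.
\\\\
\noindent{\bfseries Index terms}$-$ physical-layer multicasting, multicast capacity, stochastic beamforming, linear dispersion codes, Gaussian matrices
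\end{abstract}

\section{Introduction}

In physical-layer multicasting, a base station delivers a common data stream to a group of users.
The capacity of the multi-input single-output (MISO) multicast channel is given by a semidefinite program.
Its solution may have high rank, in which case a fixed beamformer can lose a rate that grows with the number of users.
Wu, Ma and So~\cite{WMS} removed this growth by stochastic beamforming (SBF), where the beamformer is redrawn at random and one channel code averages over the draws.
Their best schemes combine SBF with the Alamouti code and lose at most $0.39$ bits/s/Hz for all channels and powers.

\subsection{Motivations and Contributions}

The guarantees in~\cite{WMS} concern particular schemes and an unlimited number of draws.
This leaves two questions, which we answer here.

\subsubsection{The Best Full-Rate Linear Code}
The Alamouti code spans only two time slots and is orthogonal.
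One might expect a long non-orthogonal code, tailored to the channels and decoded jointly, to do better at the same symbol rate.
Theorem~\ref{thm:main} gives the exact worst-case gap over all such codes, for every covariance rank $r\ge2$.
The value is strictly smaller than the bound in \cite[Theorem~5]{WMS}, and it tends to $0.39$ bits/s/Hz as $r\to\infty$.
For codes that do not conjugate their symbols, the theorem shows that the elliptic SBF bound of \cite[Theorem~2]{WMS} is the best possible.

\subsubsection{The Price of a Finite Schedule}
A transmitter may be able to use only $K$ beamformers per codeword.
Theorem~\ref{thm:finite} gives a rate gap bound for every $K$ and every number of users $M$, together with a matching converse.
For large $M$ and small $\epsilon$, about $(\pi^2/3-2)\epsilon^{-2}\log M$ beamformed Alamouti blocks are necessary and sufficient to come within $\epsilon$ nats of the ergodic guarantee.

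\subsection{Related Works}

Without channel knowledge at the transmitter, Narula, Trott and Wornell~\cite{NTW} obtained the constant $0.833$ by isotropic random beamforming.
Domanovitz and Erez~\cite{DE} obtained $0.39$, and its dependence on the number of antennas, by sending the Alamouti code over two random orthonormal beams.
They described this as the best scalar coding scheme known, without a converse.
The achievability half of Theorem~\ref{thm:main} is their construction, shaped by the optimal covariance and normalized as in~\cite{WMS}.
Our contribution to that theorem is the converse.

The earlier converse results we know of concern narrower classes.
For a single beamformer, the tightness of Euler's constant follows from work on products of linear forms~\cite{AGGS,YP}.
For symbolwise decodable codes, there are bounds on the symbol rate~\cite{Liang} and on the mutual information~\cite{TMU}.
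We allow every linear dispersion code~\cite{HH} of symbol rate at most one.
Some such restriction is necessary, because several streams with successive cancellation can approach capacity~\cite{KLHE}.
Precoding over finitely many slots has been studied algorithmically in~\cite{ZPR}.

Our proofs borrow operator scaling~\cite{Gurvits}, Gaussian integration by parts for resolvents~\cite{HT}, and the Laplace transform approach to negative Gaussian moments~\cite{Wei}.
We also use Berndtsson's complex Pr\'ekopa theorem~\cite{Bern}, which was applied to volume inequalities in~\cite{CE}.

\subsection{Organization and Notations}

Section~\ref{sec:form} reviews the problem.
Sections~\ref{sec:lin} and~\ref{sec:fin} treat linear codes and finite schedules, and Section~\ref{sec:con} concludes.

Logarithms are natural, $\|\cdot\|$ is the Euclidean or Frobenius norm, and $\CN$ denotes the circularly symmetric complex Gaussian distribution.
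We write $\gamma$ for Euler's constant and $\psi=\Gamma'/\Gamma$, and we set
\[
\delta_r=\log r-\psi(r)=\log r+\gamma-\sum_{j=1}^{r-1}\frac1j .
\]
The sequence $\delta_r$ decreases strictly to $0$.
Its first terms are $\delta_1=\gamma$ ($0.833$ bits) and $\delta_2=\log2+\gamma-1$ ($0.390$ bits).
If $\m h\sim\CN(\m0,\m I_r)$, then $\E\log(\|\m h\|^2/r)=-\delta_r$.

\section{Problem Formulation and Background Review}\label{sec:form}

The base station has $N$ antennas and power $P$.
User $i\in\{1,\ldots,M\}$ receives $y_i(t)=\m h_i^H\m x(t)+n_i(t)$, where $\m h_i\in\C^N\setminus\{\m 0\}$ is fixed and known at both ends, and $n_i(t)\sim\CN(0,1)$ is white noise.
Let $\m W^\star$ be an optimal solution to
\[
\text{(MC)}\qquad \max_{\m W\succeq\m0,\ \Tr(\m W)\le1}\ \min_i\ \m h_i^H\m W\m h_i .
\]
Put $\rho_i=\m h_i^H\m W^\star\m h_i$ and $\rho_{\min}=\min_i\rho_i$.
The multicast capacity is $C_{\sf MC}(P)=\log(1+\rho_{\min}P)$.

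A matrix $\m B\in\C^{N\times k}$ describes beamforming when $k=1$ and beamformed Alamouti coding when $k=2$.
In both cases user $i$ sees a scalar channel with signal-to-noise ratio (SNR) $P\|\m B^H\m h_i\|^2$.
SBF draws $\m B$ at random subject to $\E\|\m B\|^2\le1$, and it achieves the rate $\min_i\E\log(1+P\|\m B^H\m h_i\|^2)$.
The \emph{rate gap} of a scheme is $C_{\sf MC}(P)$ minus its rate.
In our notation, the known guarantees read as follows.

\begin{Fact}[{\cite[Theorems 1--3 and 5]{WMS}}]\label{fact:wms}
Let $k\in\{1,2\}$ and $r={\rm rank}(\m W^\star)$.
For all $P$, the Gaussian scheme has rate gap at most $\delta_k$.
The elliptic and Bingham schemes have rate gap at most $\delta_k-\delta_{kr}$.
\end{Fact}

We will twice use the following consequence of the convexity of $u\mapsto\log(1+e^u)$.
If $\E\log\xi\ge-\Delta$ with $\Delta\ge0$, then
\begin{equation}\label{eq:jensen}
\E\log(1+\rho P\xi)\ \ge\ \log(1+e^{-\Delta}\rho P)\ \ge\ \log(1+\rho P)-\Delta .
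\end{equation}

\section{Multicasting by Full-Rate Linear Space-Time Codes}\label{sec:lin}

\subsection{System Model}

A full-rate linear code of delay $T$ carries $T$ complex symbols in $T$ channel uses.
In terms of $2T$ independent real unit-variance symbols $u_\mu$, the transmitted block is
\[
\sqrt P\sum_{\mu=1}^{2T}u_\mu\m C_\mu,\qquad \m C_\mu\in\C^{N\times T}.
\]
Its normalized power is $\beta=\frac1T\sum_\mu\|\m C_\mu\|^2$.
The matrices $\m C_\mu$ are arbitrary, so correlated symbols and lower symbol rates are included.
With Gaussian symbols and joint decoding, a user with channel $\m h$ obtains the rate
\begin{equation}\label{eq:I}
\mathcal I(\m h)=\frac1n\log\det\big(\m I+P\,\m H(\m h)^H\m H(\m h)\big).
\end{equation}
Here $n=2T$, and $\m H(\m h)$ is the $n\times n$ matrix obtained by stacking $[\m C_1^H\m h,\ldots,\m C_{2T}^H\m h]$ on its complex conjugate.

The code is \emph{complex-linear} if $\m C_{2\mu}=\sqrt{-1}\,\m C_{2\mu-1}$ for all $\mu$.
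In that case \eqref{eq:I} also holds with $n=T$ and $\m H(\m h)=\sqrt2\,[\m C_1^H\m h,\m C_3^H\m h,\ldots,\m C_{2T-1}^H\m h]$, and we use this smaller representation.
In either representation, $\m H$ is real-linear in $\m h$ and
\begin{equation}\label{eq:norm}
\|\m H(\m h)\|^2\le n\beta\|\m h\|^2,\qquad \E_{\m h\sim\CN(\m0,\m I)}\|\m H(\m h)\|^2=n\beta .
\end{equation}

As in SBF, the code may be redrawn in each block from a distribution with $\E\beta\le1$.
Both $T$ and this distribution may depend on $P$ and on all the channels.
Let $C_2(P)$ be the supremum of $\min_i\E\,\mathcal I(\m h_i)$ over all these schemes, and let $C_1(P)$ be the supremum over the complex-linear ones.
SBF with $k$ columns is admissible for $C_k(P)$.

\subsection{Main Results}

\begin{Theorem}\label{thm:main}
Let $k\in\{1,2\}$ and $r\ge k$, and put
\[
\Delta_{k,r}=\delta_k-\delta_r=\sum_{j=k}^{r-1}\frac1j-\log\frac rk .
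\]
\begin{itemize}
\item[(a)] If ${\rm rank}(\m W^\star)\le r$, then an SBF scheme with $k$ columns and $\|\m B\|=1$ achieves a rate of at least $\log(1+e^{-\Delta_{k,r}}\rho_{\min}P)$ for all $P\ge0$.
\item[(b)] For every $P>0$, there is a channel with $N=r$ antennas and at most $(1+2\sqrt r\,P^{3/4})^{2r}$ users such that
\[
C_{\sf MC}(P)-C_k(P)\ \ge\ \Delta_{k,r}-5P^{-1/4}.
\]
\end{itemize}
Hence the supremum of $C_{\sf MC}(P)-C_k(P)$, over all $P$ and all channels with ${\rm rank}(\m W^\star)\le r$, equals $\Delta_{k,r}$.
Without the rank restriction, it equals $\delta_k$.
\end{Theorem}

The channel in (b) does not depend on the code or its delay.
Table~\ref{tab} compares the case $k=2$ with Fact~\ref{fact:wms}.

\begin{table}[h]
\caption{Worst-case rate gaps in nats for $k=2$}\label{tab}
\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$r$&$2$&$3$&$4$&$8$&$\infty$\\\hline
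elliptic and Bingham bound~\cite{WMS}&$0.1402$&$0.1847$&$0.2066$&$0.2388$&$0.2704$\\\hline
optimum over all full-rate linear codes&$0$&$0.0945$&$0.1402$&$0.2066$&$0.2704$\\\hline
\end{tabular}
\end{table}

The converse rests on a matrix inequality.
Call an $n\times n$ random matrix \emph{of type $2$} if it is a finite sum
\begin{equation}\label{eq:type}
\m H=\sum_j(h_j\m U_j+\bar h_j\m V_j),\qquad \m J\m U_j=\m U_j,\quad \m J\m V_j=-\m V_j,
\end{equation}
where the $h_j$ are independent $\CN(0,1)$ variables and $\m J$ is diagonal with entries $\pm1$.
Thus each row is either linear or conjugate-linear in $\m h$.
Call $\m H$ \emph{of type $1$} if, in addition, $\m J=\m I$.

\begin{Theorem}\label{thm:det}
Let $\m H$ be of type $k\in\{1,2\}$, and let $\beta=\frac1n\E\|\m H\|^2$.
For every $\epsilon>0$,
\begin{equation}\label{eq:det}
\frac1n\E\log\det(\epsilon^3\m I+\m H^H\m H)\le\log(\beta+\epsilon)-\delta_k+2\epsilon .
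\end{equation}
In particular, $\frac1n\E\log\det(\m H^H\m H)\le\log\beta-\delta_k$.
\end{Theorem}

The last inequality is an equality for $\m H=h_1$ when $k=1$, and for the Alamouti matrix
$\big[\begin{smallmatrix}h_1&h_2\\-\bar h_2&\bar h_1\end{smallmatrix}\big]$ when $k=2$.

\subsection{Proof of Theorem~\ref{thm:main}: Achievability}

Write $\m W^\star=\m L^H\m L$ with $\m L\in\C^{r\times N}$.
Let $\m U$ consist of $k$ columns of a Haar distributed $r\times r$ unitary matrix, and set
\[
\tilde{\m B}=\sqrt{r/k}\,\m L^H\m U,\qquad \m B=\tilde{\m B}/\|\tilde{\m B}\| .
\]
The variable $\|\m U^H\m L\m h_i\|^2/\rho_i$ has the ${\rm Beta}(k,r-k)$ distribution (it equals $1$ if $r=k$), so its expected logarithm is $\psi(k)-\psi(r)$.
Moreover, $\E\log\|\tilde{\m B}\|^2\le\log\Tr(\m W^\star)\le0$.
Therefore $\E\log(\|\m B^H\m h_i\|^2/\rho_i)\ge-\Delta_{k,r}$, and \eqref{eq:jensen} gives (a).

\subsection{Proof of Theorem~\ref{thm:main}: The Converse}

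Put $\epsilon=P^{-1/4}$.
Let the channels form an $\epsilon^3$-net of the sphere of radius $\sqrt r$ in $\C^r$.
By the usual volume comparison, $(1+2\sqrt r/\epsilon^3)^{2r}$ points suffice.
The choice $\m W=\m I/r$ shows that $C_{\sf MC}(P)\ge\log P$.

Fix a code of power $\beta$.
Write $\m h\sim\CN(\m0,\m I_r)$ as $\sqrt\tau\,\m u$, where $\m u$ is uniform on the above sphere, $\E\tau=1$ and $\E\log\tau=-\delta_r$.
For $x\ge0$ we have
\[
\epsilon^4+x\le(1+\epsilon\tau)(\epsilon^3+\tau x)/\tau .
\]
Apply this to the eigenvalues of $\m H(\m u)^H\m H(\m u)$.
Since $\m H(\m h)=\sqrt\tau\,\m H(\m u)$ is of type $k$, Theorem~\ref{thm:det} yields
\[
\E_{\m u}\,\mathcal I(\m u)\le\log P+\log(\beta+\epsilon)-\delta_k+\delta_r+3\epsilon .
\]

The function $\sigma\mapsto\log(1+P\sigma^2)$ is $\sqrt P$-Lipschitz.
Mirsky's inequality for singular values and \eqref{eq:norm} therefore give $|\mathcal I(\m u)-\mathcal I(\m u')|\le\sqrt{P\beta}\,\|\m u-\m u'\|$.
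Replacing $\m u$ by its nearest net point thus costs at most $\epsilon\sqrt\beta$.
This replacement turns $\E_{\m u}$ into an average over the users, with weights that do not depend on the code.
Averaging over the code and using $\E\beta\le1$ and concavity, we obtain
\[
\min_i\E\,\mathcal I(\m h_i)\le\log P-\Delta_{k,r}+5\epsilon .
\]
This proves (b). Letting $P\to\infty$, and then $r\to\infty$, gives the last two assertions.
\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:det}}

One integration by parts will prove the inequality up to an error term of unknown sign.
This term is present when some combination of symbols is sent with unequal power in its conjugated and unconjugated forms.
A second integration by parts will show that the slack in the first one absorbs the error.
For $s>0$, define the weights
\[
w(s)=\frac{2s-1+e^{-2s}}{2s^2},\quad
v(s)=\frac{1-(1+2s)e^{-2s}}{s},\quad
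p(s)=4se^{-2s},\quad
q(s)=\frac{6v(s)}{2s+3}.
\]
They are positive, with $w\le\min\{1,1/s\}$ and $v\le\min\{2s,1/s\}$.
Differentiation gives
\begin{equation}\label{eq:ode}
(s+\tfrac12)w+\tfrac12(sw)'=1,\qquad v+\tfrac12v'=w,\qquad (sv)'=p .
\end{equation}
The following scalar estimate is proved in Appendix~\ref{app:A}.

\begin{Lemma}\label{lem:scalar}
We have $v^2\le swq$ and $p\le q\le4\min\{s,1\}$.
Moreover, for $x,y>0$ and $z(s)=1/((s+x)(s+y))$,
\[
\int_0^\infty\big[pz-q\,(s^2+xy)z^2\big]\,ds\ \ge\ \frac1{10}\Big(1-\frac{x+y}2\Big).
\]
\end{Lemma}

\noindent\emph{Step 1: Smoothing and scaling.}
Let $\m Z$ be independent of $\m H$ with independent $\CN(0,1/n)$ entries.
Then $\hat{\m H}=\m H+\sqrt\epsilon\,\m Z$ is of type $k$, and $\E\|\hat{\m H}\|^2=n(\beta+\epsilon)$.
We claim that, for each value of $\m H$,
\begin{equation}\label{eq:smooth}
\E_{\m Z}\log|\det\hat{\m H}|^2\ge\log\det(\epsilon^3\m I+\m H^H\m H)-2n\epsilon .
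\end{equation}

By unitary invariance, we may take $\m H$ diagonal, with entries of moduli $d_\mu$ and independent uniform phases.
Let $\mathcal S=\{\mu:d_\mu<\epsilon\}$ and $m=|\mathcal S|$.
The determinant is affine in each diagonal entry, and the mean of $\log|a\zeta+b|$ over $|\zeta|=1$ is $\log\max\{|a|,|b|\}$.
Average over the phases one at a time, keeping the constant term for $\mu\in\mathcal S$ and the linear term otherwise.
The left side of \eqref{eq:smooth} is then at least
\[
\sum_{\mu\notin\mathcal S}\log d_\mu^2+\E\log|\det(\sqrt\epsilon\,\m Z_{\mathcal S})|^2,
\]
where $\m Z_{\mathcal S}$ is the principal submatrix indexed by $\mathcal S$.
The last term equals $m\log(\epsilon/n)+\sum_{j=1}^m\psi(j)$.
Since $\sum_{j=1}^m\psi(j)=m(\psi(m+1)-1)\ge m\log(m/e)$, that term is at least
\[
m\log\epsilon^2+m\log\frac{m}{en\epsilon}\ \ge\ m\log\epsilon^2-n\epsilon .
\]
Now \eqref{eq:smooth} follows from $\log(\epsilon^3+d^2)\le\log\max\{d^2,\epsilon^2\}+\epsilon$.

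Next, minimize $\E\|\m X\hat{\m H}\m Y\|^2$ over matrices with $|\det\m X|=|\det\m Y|=1$ and $\m X\m J=\m J\m X$.
The objective is at least $\epsilon\|\m X\|^2\|\m Y\|^2/n$, so a minimizer exists.
The resulting matrix $\m H_0=\m X\hat{\m H}\m Y$ has the same type and absolute determinant as $\hat{\m H}$, and no larger power.
First-order optimality makes $\E[\m H_0^H\m H_0]$ a multiple of $\m I$.
The same holds for $\E[\m H_0\m H_0^H]$, because this matrix commutes with $\m J$.

After multiplication by a scalar, it therefore suffices to prove
\begin{equation}\label{eq:goal}
\E\log\det\m R+n\delta_k\le0,\qquad \m R=\m H^H\m H,
\end{equation}
when $\m H$ has a nondegenerate Gaussian density and $\E[\m H^H\m H]=\E[\m H\m H^H]=\m I$.
The eigenvalues $x_\mu$ of $\m R$ are then positive almost surely, and $\E\sum_\mu(1+x_\mu)(1+|\log x_\mu|)<\infty$.

\smallskip
\noindent\emph{Step 2: The first integration by parts.}
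List the matrices $\m U_j,\m V_j$ in \eqref{eq:type} as $\m F_l$.
Give each $\m U_j$ the sign $\sigma_l=1$ and each $\m V_j$ the sign $\sigma_l=-1$.
Then
\[
\sum_l\m F_l^H\m F_l=\sum_l\m F_l\m F_l^H=\m I,\qquad \sum_l\sigma_l\m F_l\m F_l^H=\m J .
\]
The deterministic matrix $\m S=\sum_l\sigma_l\m F_l^H\m F_l$ satisfies $-\m I\preceq\m S\preceq\m I$.
For $s>0$, set
\begin{gather*}
\m G=(s\m I+\m R)^{-1},\qquad \tilde{\m G}=(s\m I+\m H\m H^H)^{-1},\\
\m A=\m H^H\m J\m H,\qquad \m Q=\m G\m S\m G,\qquad \m D_l=\tilde{\m G}\m F_l-\m F_l\m G .
\end{gather*}
Note that $\m H\m G=\tilde{\m G}\m H$ and $\m H\m G\m H^H=\m I-s\tilde{\m G}$.
We will need the four real functions
\begin{align*}
a(s)&=\E\Tr(\m Q\m A), & b(s)&=\E\big[s^2\|\m Q\|^2+\|\m H\m Q\m H^H\|^2\big],\\
\kappa(s)&=\E\Tr(\m Q\m S), & d(s)&=\E\sum_l\|\m D_l\|^2 .
\end{align*}
Since $\m H$ is square, $\Tr\tilde{\m G}^2=\Tr\m G^2$, and so
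\begin{equation}\label{eq:D}
\sum_l\|\m D_l\|^2=2\Tr\m G^2-2\sum_l\Tr(\tilde{\m G}\m F_l\m G\m F_l^H).
\end{equation}

Let $\m X_j=\m H^H\m U_j$, $\m Y_j=\m V_j^H\m H$, $\m E_j=\m X_j+\m Y_j$ and $\bar\partial_j=\partial/\partial\bar h_j$.
Then
\begin{gather*}
\m R=\sum_jh_j(\m X_j+\m Y_j),\qquad \m A=\sum_jh_j(\m X_j-\m Y_j),\\
\bar\partial_j\m X_j=\m U_j^H\m U_j,\qquad \bar\partial_j\m Y_j=\m V_j^H\m V_j,\qquad \bar\partial_j\m G=-\m G\m E_j^H\m G .
\end{gather*}
The Gaussian identity $\E[h_jf]=\E[\bar\partial_jf]$ gives
\begin{equation}\label{eq:ibp1}
\E\Tr(\m R\m G)=\E\Tr\m G-\E\sum_j\Tr(\m E_j\m G\m E_j^H\m G).
\end{equation}
Expanding the last sum and using \eqref{eq:D}, we get
\begin{align}
\sum_j\Tr(\m E_j\m G\m E_j^H\m G)
&=\sum_l\Tr\big(\m F_l\m G\m F_l^H(\m I-s\tilde{\m G})\big)+\chi\nonumber\\
&=\Tr(\m R\m G^2)+\frac s2\sum_l\|\m D_l\|^2+\chi,\label{eq:carre}
\end{align}
where $\chi=2\re\sum_j\Tr(\m U_j\m G\m H^H\m V_j\m G\m H^H)$.

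Suppose first that $k=1$.
Then $\chi=0$, so $\E\Tr(\m R\m G-\m G+\m R\m G^2)\le0$.
The weight $w_1(s)=(1-e^{-s})/s$ satisfies $sw_1+(sw_1)'=1$.
Integration by parts therefore gives, for $x>0$,
\[
\int_0^\infty w_1\Big[\frac{x-1}{s+x}+\frac{x}{(s+x)^2}\Big]ds
=\int_0^\infty\Big[w_1-\frac1{s+x}\Big]ds=\log x+\gamma .
\]
Summing over the eigenvalues of $\m R$ and taking expectations proves \eqref{eq:goal} for $k=1$.

From now on, let $k=2$ and $\m\Pi_\pm=(\m I\pm\m J)/2$.
We have $\m U_j=\m\Pi_+\m U_j$ and $\m V_j=\m\Pi_-\m V_j$.
Also, $\sum_j\m U_j^H\m U_j=(\m I+\m S)/2$ and $\sum_j\m V_j^H\m V_j=(\m I-\m S)/2$.
Hence
\[
\chi\ge-\sum_j\big(\|\m U_j\m G\m H^H\m\Pi_-\|^2+\|\m V_j\m G\m H^H\m\Pi_+\|^2\big)
=-\tfrac12\Tr(\m R\m G^2)+\tfrac12\Tr(\m Q\m A).
\]
Together with \eqref{eq:ibp1} and \eqref{eq:carre}, this gives
\[
\E\Tr\big(\m R\m G-\m G+\tfrac12\m R\m G^2\big)\le-\tfrac12\big(s\,d(s)+a(s)\big).
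\]
By the first identity in \eqref{eq:ode},
\[
\int_0^\infty w\Big[\frac{x-1}{s+x}+\frac{x}{2(s+x)^2}\Big]ds
=\int_0^\infty\Big[w-\frac1{s+x}\Big]ds=\log x+\delta_2 .
\]
For the constant, note that $w(s)=\int_0^12(1-u)e^{-2su}du$, whence $\int_0^tw=\log(2t)+\gamma-1+o(1)$ as $t\to\infty$.
Consequently,
\begin{equation}\label{eq:main}
\E\log\det\m R+n\delta_2\le-\frac12\int_0^\infty w\,(sd+a)\,ds .
\end{equation}

\noindent\emph{Step 3: The second integration by parts.}
Applying the Gaussian identity to the expansion of $\m A$ gives
\[
a=\kappa-\E\re\sum_j\Tr\Big(\m Q\big[(\m X_j-\m Y_j)\m G\m E_j^H+\m E_j^H\m G(\m X_j-\m Y_j)\big]\Big).
\]
In the square bracket, the terms containing both $\m X_j$ and $\m Y_j$ form a skew-Hermitian matrix, so they drop out.
The remaining terms are
\begin{align*}
\sum_j(\m X_j\m G\m X_j^H-\m Y_j^H\m G\m Y_j)&=\m H^H\Big(\sum_l\sigma_l\m F_l\m G\m F_l^H\Big)\m H,\\
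\sum_j(\m X_j^H\m G\m X_j-\m Y_j\m G\m Y_j^H)&=\m S-s\sum_l\sigma_l\m F_l^H\tilde{\m G}\m F_l .
\end{align*}
It follows that
\[
a=\E\sum_l\sigma_l\Big[s\Tr(\m Q\m F_l^H\tilde{\m G}\m F_l)-\Tr(\m H\m Q\m H^H\m F_l\m G\m F_l^H)\Big].
\]
Substitute $\tilde{\m G}\m F_l=\m F_l\m G+\m D_l$ in the first trace and $\m F_l\m G=\tilde{\m G}\m F_l-\m D_l$ in the second.
This yields $a=s\,\E\Tr(\m Q\m S\m G)-\E\re\Tr(\m Q\m G\m A)+\eta$, where
\[
\eta=\E\re\sum_l\sigma_l\Big[s\Tr(\m Q\m F_l^H\m D_l)+\Tr(\m F_l^H\m H\m Q\m H^H\m D_l)\Big].
\]
Since $\partial\m G/\partial s=-\m G^2$, we have $\kappa'=-2\E\Tr(\m Q\m S\m G)$ and $a'=-2\E\re\Tr(\m Q\m G\m A)$.
Bounding $\eta$ by the Cauchy--Schwarz inequality, we arrive at
\begin{equation}\label{eq:corr}
a-\tfrac12a'=-\tfrac s2\kappa'+\eta,\qquad |\eta|\le\sqrt{2bd}.
\end{equation}

\noindent\emph{Step 4: Absorbing the error.}
Let $S_{\mu\nu}$ be the entries of $\m S$ in an orthonormal eigenbasis of $\m R$, and put $z_{\mu\nu}=1/((s+x_\mu)(s+x_\nu))$.
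Then
\begin{equation}\label{eq:eig}
\kappa=\E\sum_{\mu,\nu}|S_{\mu\nu}|^2z_{\mu\nu},\qquad
b=\E\sum_{\mu,\nu}|S_{\mu\nu}|^2(s^2+x_\mu x_\nu)z_{\mu\nu}^2 .
\end{equation}
Thus $b\le\kappa\le\E\Tr\m G^2$.
We also have $d\le2\E\Tr\m G^2$ and $|a|\le\E\Tr(\m R\m G^2)$.
With the moment bound in Step 1, these estimates show that $wa$, $wsd$, $p\kappa$ and $qb$ are integrable on $(0,\infty)$.
By dominated convergence, they also show that $va$ and $sv\kappa$ vanish at $0$ and at $\infty$.

By \eqref{eq:corr} and $v^2\le swq$, we have $v|\eta|\le wsd+\frac12qb$.
Integrating by parts twice and using \eqref{eq:ode} and \eqref{eq:corr}, we obtain
\[
\int_0^\infty wa\,ds=\int_0^\infty v\big(a-\tfrac12a'\big)ds=\int_0^\infty\big(\tfrac12p\kappa+v\eta\big)ds .
\]
Therefore, by \eqref{eq:eig} and Lemma~\ref{lem:scalar},
\begin{align*}
\int_0^\infty w\,(sd+a)\,ds
&\ge\frac12\int_0^\infty(p\kappa-qb)\,ds\\
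&\ge\frac1{20}\E\sum_{\mu,\nu}|S_{\mu\nu}|^2\Big(1-\frac{x_\mu+x_\nu}2\Big)
=\frac1{20}\E\Tr\big(\m S^2(\m I-\m R)\big)=0 .
\end{align*}
The last equality holds because $\m S$ is deterministic and $\E\m R=\m I$.
Now \eqref{eq:main} gives \eqref{eq:goal}.
\hfill$\blacksquare$

\section{Multicasting by Finite Beamforming Schedules}\label{sec:fin}

\subsection{System Model and Main Result}

A \emph{schedule} of length $K$ is a deterministic list $\m B_1,\ldots,\m B_K\in\C^{N\times k}$ with $\frac1K\sum_t\|\m B_t\|^2\le1$.
The transmitter cycles through the list under one channel code, which gives the rate
\[
\min_i\frac1K\sum_{t=1}^K\log(1+P\|\m B_t^H\m h_i\|^2).
\]
Let $g_k(K,M)$ be the supremum of the rate gap of the best schedule, taken over all $N$, all $P$ and all $M$-user channels.

Let $\xi$ be the mean of $k$ independent unit-mean exponential variables.
For $0<s<k$ and $\alpha\ge0$, define
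\[
\Lambda_k(s)=\log\E\xi^{-s}=s\log k+\log\frac{\Gamma(k-s)}{\Gamma(k)},\qquad
\Phi_k(\alpha)=\inf_{0<s<k}\frac{\alpha+\Lambda_k(s)}s .
\]
The function $\Phi_k$ is continuous and strictly increasing.
Since $\Lambda_k$ is convex and $\Lambda_k(s)=\delta_ks+\frac12\psi'(k)s^2+O(s^3)$, we have
\begin{equation}\label{eq:Phi}
\Phi_k(\alpha)=\delta_k+\sqrt{2\psi'(k)\alpha}+O(\alpha)\qquad\text{as }\alpha\to0 .
\end{equation}

\begin{Theorem}\label{thm:finite}
Let $k\in\{1,2\}$.
\begin{itemize}
\item[(a)] For all $K$ and $M$, we have $g_k(K,M)\le\Phi_k\big(\frac{\log M}K\big)$.
For each channel, one schedule with all $\|\m B_t\|=1$ meets this bound for every $P$.
\item[(b)] There is an absolute constant $c_0$ such that, whenever $M\ge3$ and the argument of $\Phi_k$ below is nonnegative,
\[
g_k(K,M)\ge\Phi_k\Big(\frac{\log M-c_0\log(2K\log M)}K\Big)-\frac1K .
\]
\end{itemize}
In particular, $g_k(K,M)\to\Phi_k(\alpha)$ when $K\to\infty$ and $(\log M)/K\to\alpha\in(0,\infty)$.
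\end{Theorem}

Letting $K\to\infty$ in (a) recovers the constants $\delta_k$ of Fact~\ref{fact:wms}.
For fixed $\epsilon>0$ and $M\to\infty$, the shortest length that guarantees the gap $\delta_k+\epsilon$ is $(1+o(1))\log M/\Phi_k^{-1}(\delta_k+\epsilon)$.
By \eqref{eq:Phi}, as $\epsilon\to0$ the coefficient of $\log M$ is asymptotic to $(\pi^2/3)\epsilon^{-2}$ for $k=1$, and to $(\pi^2/3-2)\epsilon^{-2}$ for $k=2$.

\subsection{Proof of Theorem~\ref{thm:finite}: Achievability}

Draw all columns of $\tilde{\m B}_1,\ldots,\tilde{\m B}_K$ independently from $\CN(\m0,\m W^\star/k)$.
For each $i$, the variables $\xi_{it}=\|\tilde{\m B}_t^H\m h_i\|^2/\rho_i$ are independent copies of $\xi$.
By Jensen's inequality, for $0<s<k$,
\[
\E\max_i\Big(-\frac1K\sum_t\log\xi_{it}\Big)
\le\frac1{sK}\log\sum_i\E\prod_t\xi_{it}^{-s}
=\frac{(\log M)/K+\Lambda_k(s)}s .
\]
Also, $\E\log\|\tilde{\m B}_t\|^2\le0$.
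Hence some realization of $\m B_t=\tilde{\m B}_t/\|\tilde{\m B}_t\|$ satisfies
\[
\min_i\frac1K\sum_t\log\frac{\|\m B_t^H\m h_i\|^2}{\rho_i}\ge-\Phi_k\Big(\frac{\log M}K\Big).
\]
Applying \eqref{eq:jensen} to the average over $t$ proves (a).

\subsection{Proof of Theorem~\ref{thm:finite}: The Converse}

We must exclude any gain from choosing the beamformers jointly.
The next lemma, proved in Appendix~\ref{app:B}, does this for one random user.

\begin{Lemma}\label{lem:tail}
Let $\|\m B_t\|=1$ for all $t$, and put $X(\m h)=\frac1K\sum_t\log\|\m B_t^H\m h\|^2$.
For $\ell>1$, let $\phi_\ell=\Phi_k((\ell-1-\log\ell)/K)$.
If $\m h\sim\CN(\m0,\m I_N)$, then $\Pr(X(\m h)<-\phi_\ell)\ge e^{-\ell}$.
\end{Lemma}

To handle all schedules with one set of users, we use two standard results.

\begin{Fact}\label{fact:vc}
Consider a family of sets defined by one polynomial inequality of degree $D$ with $m$ real parameters.
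\begin{itemize}
\item[(a)] (\cite{GJ}) Its Vapnik--Chervonenkis dimension is at most $V=2m\log_2(8eD)$.
\item[(b)] (\cite{HW,BEHW}) For every probability measure $\nu$ and $0<\theta<1/2$, some set of $O(V\theta^{-1}\log(1/\theta))$ points in the support of $\nu$ meets every member of measure at least $\theta$.
\end{itemize}
\end{Fact}

Fix $\ell>1$, and set $N=\lceil8K^2(\ell+1)\rceil$ and $\epsilon=1/(2K)$.
Chernoff's bound gives
\[
\Pr\big(\|\m h\|^2<(1-\epsilon)N\big)\le e^{-N\epsilon^2/2}\le e^{-\ell-1}.
\]
Let $\nu$ be the law of $\m h$ conditioned on $\|\m h\|^2\ge(1-\epsilon)N$.
By Lemma~\ref{lem:tail}, for every schedule with unit norms, the set
\[
\Big\{\m h:\prod_t\|\m B_t^H\m h\|^2<e^{-K\phi_\ell}\Big\}
\]
has $\nu$-measure at least $e^{-\ell}-e^{-\ell-1}\ge e^{-\ell-1}$.
Apply Fact~\ref{fact:vc} with $m=2NkK$ and $D=4K$.
It provides at most $e^\ell(2K\ell)^{c_1}$ points that meet all these sets, where $c_1$ is an absolute constant.
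Take these points as the channels.
The choice $\m W=\m I/N$ gives $\rho_{\min}\ge1-\epsilon$.

A general schedule satisfies $\prod_t\|\m B_t\|^2\le1$.
Hence every schedule has $\min_i\frac1K\sum_t\log\|\m B_t^H\m h_i\|^2<-\phi_\ell$, where the value $-\infty$ is allowed.
As $P\to\infty$, the continuous functions $\min_i\frac1K\sum_t\log(P^{-1}+\|\m B_t^H\m h_i\|^2)$ decrease to this quantity.
The set of schedules is compact, so for large $P$ these functions are below $-\phi_\ell$ on all schedules.
The rate gap of the best schedule is then at least $\phi_\ell+\log(1-\epsilon)\ge\phi_\ell-1/K$.

Finally, take $\ell=\log M-c_1\log(2K\log M)$ and $c_0=c_1+3$.
The hypothesis of (b) ensures that $\ell>1$.
At most $M$ users are needed, and repeating users brings the number to exactly $M$.
Since $\ell-1-\log\ell\ge\log M-c_0\log(2K\log M)$, part (b) follows.
\hfill$\blacksquare$

\section{Conclusion}\label{sec:con}

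We determined the worst-case multicast rate gap of full-rate linear space-time codes for every covariance rank.
The Alamouti code on two random orthonormal beams, shaped by the optimal covariance, attains it with symbol-by-symbol reception.
Neither longer codes nor joint decoding can lower it.
We also found the asymptotically exact cost of using finitely many beamformers.
As in~\cite{WMS}, the worst case here ranges over all powers.
We have not proved that the Alamouti structure is optimal among all full-rate linear codes at each fixed power, and we leave that question open.

\appendix

\subsection{Proof of Lemma~\ref{lem:scalar}}\label{app:A}

Put $u=2s$ and $f(u)=1-(1+u)e^{-u}=sv(s)$.
Then $q=12f/(u(u+3))$ and $p=2ue^{-u}$.
The inequality $v^2\le swq$ is equivalent to $(6-2u)e^u\le6+4u+u^2$.
The inequality $p\le q$ is equivalent to $e^u\ge1+u+u^2/2+u^3/6$.
Both follow by comparing Taylor coefficients.
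Also, $q\le2v\le4\min\{s,1\}$.

Let $m=(x+y)/2$, so that $1/z=(s^2+xy)+2sm$.
The integral in the lemma equals $I_1-I_2$, where
\[
I_1=\int_0^\infty2sm\,p\,z^2\,ds,\qquad I_2=\int_0^\infty(q-p)(s^2+xy)z^2\,ds .
\]
For $I_1$, use $z\ge(s+m)^{-2}$, substitute $s=mt$, and apply $1+t\le2e^{(t-1)/2}$:
\[
I_1\ge8\int_0^\infty\frac{t^2e^{-2mt}}{(1+t)^4}dt
\ge\frac{e^2}2\int_0^\infty t^2e^{-2(m+1)t}dt
=\frac{e^2}{8(m+1)^3}\ge\frac{9}{10(m+1)^3}.
\]
For $I_2$, note that $(s^2+xy)z^2$ is at most $1/s^2$.
By the arithmetic-geometric mean inequality, it is also at most $1/(8sm)$.
Thus $(3+16m)(s^2+xy)z^2\le(3+2s)/s^2$, and
\[
(3+16m)I_2\le2\int_0^\infty\Big[\frac{12f}{u^3}-\frac{6e^{-u}}u-2e^{-u}\Big]du
=2\Big[-\frac{6f}{u^2}+2e^{-u}\Big]_0^\infty=2 .
\]
It remains to check that
\[
\frac9{10(m+1)^3}-\frac2{3+16m}+\frac{m-1}{10}\ge0 .
\]
After multiplication by $10(3+16m)(m+1)^3$, the left side becomes
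\begin{align*}
&16m^5+35m^4-14m^3-92m^2+62m+4\\
&\quad=7m(m^2-1)^2+27m(m-1)^2(m+2)+(8m^4-11m^2+4)+9m^5+m .
\end{align*}
Every summand is nonnegative for $m\ge0$; for the third, note that $11^2<4\cdot8\cdot4$.
\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:tail}}\label{app:B}

\noindent\emph{Step 1: Negative moments.}
For $\lambda_t\ge0$, Fischer's determinant inequality and the arithmetic-geometric mean inequality give
\[
\E\,e^{-\sum_t\lambda_t\|\m B_t^H\m h\|^2}
=\det\Big(\m I+\sum_t\lambda_t\m B_t\m B_t^H\Big)^{-1}
\ge\prod_t\Big(1+\frac{\lambda_t}k\Big)^{-k}
=\prod_t\E\,e^{-\lambda_t\xi}.
\]
Integrating against $\prod_t\lambda_t^{s-1}d\lambda_t/\Gamma(s)$ yields
\begin{equation}\label{eq:neg}
\E\,e^{-sKX}\ge(\E\xi^{-s})^K\qquad\text{for all }s>0 .
\end{equation}
The right side is infinite for $s\ge k$.

\smallskip
\noindent\emph{Step 2: Log-concavity.}
We use the following case of \cite[Theorem~1.2]{Bern}.
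Let $\mathcal D\subset\C\times\C^N$ be a pseudoconvex domain whose slices $\mathcal D_\zeta$ contain the origin and are invariant under multiplication by unit complex scalars.
Then $\zeta\mapsto-\log\int_{\mathcal D_\zeta}e^{-\|\m h\|^2}d\m h$ is subharmonic.

The function $X$ is plurisubharmonic and satisfies $X(c\m h)=X(\m h)+\log|c|^2$.
Hence $\mathcal D=\{(\zeta,\m h):X(\m h)<\re\zeta\}$ meets these conditions.
A subharmonic function of $\re\zeta$ alone is convex, so $F(x)=\Pr(X<x)$ is log-concave.
Moreover, $X$ is the sum of $\log\|\m h\|^2$ and an independent, almost surely finite variable.
Thus $F$ is continuous and increases strictly from $0$ to $1$.

\smallskip
\noindent\emph{Step 3: From moments to the tail.}
Choose $x_0$ with $F(x_0)=e^{-\ell}$, and let $\lambda>0$ be a supergradient of $\log F$ at $x_0$.
Then $F(x)\le\min\{1,e^{\lambda(x-x_1)}\}$, where $x_1=x_0+\ell/\lambda$.
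For $\theta=\lambda(1-1/\ell)$,
\[
\E\,e^{-\theta X}=\theta\int_{-\infty}^\infty e^{-\theta x}F(x)\,dx
\le\frac{\lambda}{\lambda-\theta}e^{-\theta x_1}=\ell\,e^{1-\ell-\theta x_0}.
\]
Put $s=\theta/K$.
By \eqref{eq:neg}, we must have $s<k$ and
\[
-x_0\ge\frac{(\ell-1-\log\ell)/K+\Lambda_k(s)}s\ge\phi_\ell .
\]
Therefore $F(-\phi_\ell)\ge F(x_0)=e^{-\ell}$.
\hfill$\blacksquare$

\end{document}
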